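\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{\textbf{Artin--Verdier duality for local rings of dimension 2\\
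via the affine line}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The duality theorems of Tate, Poitou and Artin--Verdier have been carried over
from global fields to several other fields. Harari and Szamuely \cite{HSz}
treated curves over $p$-adic fields, and Colliot-Th\'el\`ene and Harari
\cite{CTH} treated curves over $\mathbb{C}((t))$. For such curves,
Artin--Verdier duality is a quick consequence of Poincar\'e duality. Izquierdo
\cite{Izq16,Izq19} proved it for the punctured spectrum of a two-dimensional
henselian local ring, such as $\mathbb{C}[[x,y]]$. His Poitou--Tate theorems and
local-global principles over $\mathbb{C}((x,y))$ rest on this result.

The proof in \cite{Izq16} resolves the singularities of the normalisation of the
ring in every finite extension of its fraction field. It computes the cohomology
of $\Gm$ from the exceptional divisor and from an exact sequence of Brauer groups
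on the resolution, and ends with a descending induction and a comparison of
orders. Another route goes through Gabber's dualizing complexes on excellent
schemes \cite[Exp.~XVII]{ILO}; see also Riou's appendix to \cite{Izq19}. There
the work lies in a much more general duality theorem. Resolution is also used
by Saito \cite{Saito} and Suzuki \cite{Suzuki} for related dualities in positive
residue characteristic.

The aim of this article is to deduce the theorem from duality for open subsets
of the affine line. Izquierdo remarks in \cite[\S2]{Izq16} that his results for
$\mathbb{C}((x,y))$ resemble those for $\mathbb{C}((x))(y)$. There is a direct
reason. For a distinguished polynomial $f$, the schemes
\[
\Spec k[[x,y]][1/xf] \qquad\text{and}\qquad \Spec k((x))[y][1/f]
\]
are $K(\pi,1)$'s with the same fundamental group and the same boundary Galois
groups. Their duality pairings are therefore the same. This handles all local
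systems at once, however ramified, so singular rings are reached by a finite
direct image.

\subsection*{Organisation of the article}

There are two sections. The first proves the comparison just described. The
second deduces the following theorem, whose two parts are the two forms of the
main theorem of \cite{Izq16}.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $0$. Let $R$ be a
$k$-algebra which is an excellent, henselian, normal local domain of dimension
$2$, with maximal ideal $\mathfrak m$ and residue field $k$. Put
$X=\Spec R\setminus\{\mathfrak m\}$. Let $j:U\hookrightarrow X$ be a nonempty
open subset, write $H^r_c(U,F)=H^r(X,j_!F)$, and let $r\in\Z$.
\begin{itemize}
\item[(i)] There is a canonical isomorphism $H^3_c(U,\mu_n)\cong\Z/n(-1)$. For
every finite \'etale commutative group scheme $F$ over $U$ killed by $n$, with
dual $F'=\underline{\Hom}(F,\mu_n)$, the cup product
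\[
H^r(U,F')\times H^{3-r}_c(U,F)\longrightarrow \Z/n(-1)
\]
is a perfect pairing of finite groups.
\item[(ii)] There is a canonical isomorphism $H^3_c(U,\Gm)\cong\Q/\Z(-1)$. For
every constructible sheaf $F$ on $U$, the Yoneda product
\[
\Ext^r_U(F,\Gm)\times H^{3-r}_c(U,F)\longrightarrow \Q/\Z(-1)
\]
is a perfect pairing of finite groups.
\end{itemize}
\end{theorem}

Here $\Z/n(-1)=\Hom(\mu_n,\Z/n)$. The proof uses no resolution of singularities,
no computation of Picard or Brauer groups of surfaces, and no dualizing complex.
The only dualities it assumes are those for the group $\widehat\Z$ and for open
subsets of the line over an algebraically closed field. When $R$ is not complete,
we also use the invariance of cohomology under completion recalled below.

The comparison of fundamental groups is not new. For geometric fundamental groups
it is a case of a theorem of Sa\"idi \cite[Theorem~3]{Saidi}, proved by formal
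patching. We prove what we need directly, with the matrix factorisation and
common basis argument of patching, as in Harbater--Hartmann \cite{HH}. Extending
a local covering by one that is tame at infinity is the idea of the Katz--Gabber
extension \cite{Katz}, and Harbater--Stevenson \cite{HSt} already studied the
Galois group of $k((x,y))$ by patching. The d\'evissage in \S\ref{enlarge} is the
standard one of \cite[II.3]{ADT}, also used in \cite{Izq16}. What is added here
is the comparison of cohomology with compact support and of the pairings, and the
resulting proof of Theorem~\ref{main}.

\subsection*{Reminders and notation}

\noindent\textbf{Sheaves.} Cohomology is \'etale. Constructible sheaves have
finite stalks, and a \emph{local system} is a locally constant constructible
sheaf. A connected scheme $S$ is a $K(\pi,1)$ if $H^r(\pi_1(S),F)\to H^r(S,F)$ is
bijective for all $r$ and all local systems $F$. We write $\fib$ for the cone
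shifted by $-1$, formed with functorial resolutions.

\medskip\noindent\textbf{Power series.} A polynomial $f\in k[[x]][y]$ is
\emph{distinguished} if it is monic and $f\equiv y^{\deg f}\pmod x$. Its monic
factors in $k((x))[y]$ are then distinguished. By Weierstrass preparation, every
nonzero element of $k[[x,y]]$ is a unit times $x^mf$ with $f$ distinguished. By
Weierstrass division, $k[[x]][y]/(f)=k[[x,y]]/(f)$.

\medskip\noindent\textbf{Coverings.} We use two facts from
\cite[X.3]{SGA1}. \emph{Abhyankar's lemma:} in residue characteristic $0$, a
finite extension of discretely valued fields with ramification index $e$ becomes
unramified after a finite base change whose ramification index is divisible by
$e$. \emph{Purity of the branch locus:} a finite normal covering of a regular
scheme is \'etale if it is \'etale in codimension $\le1$.

\medskip\noindent\textbf{Curves.} Let $S$ be a smooth connected curve over an
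algebraically closed field of characteristic $0$, and $F$ a local system killed
by $n$. Poincar\'e duality says that
$H^r(S,F')\times H_c^{2-r}(S,F)\to H^2_c(S,\mu_n)=\Z/n$ is a perfect pairing of
finite groups. If $S$ is affine, $H^r(S,F)=0$ for $r\geq2$. See \cite[V.2]{EC}.

\medskip\noindent\textbf{Completion.} The Fujiwara--Gabber theorem
(\cite{Fuj}; see also \cite[Corollary~1.18(2)]{BM}) says that, for a noetherian
henselian local ring $(A,\mathfrak n)$ and a torsion sheaf $F$ on $\Spec A$,
\[
H^r(\Spec A\setminus\{\mathfrak n\},F)\xrightarrow{\ \sim\ }
H^r(\Spec\widehat A\setminus\{\widehat{\mathfrak n}\},F)\qquad\text{for all }r.
\]
It holds in any dimension and asserts neither finiteness nor duality. It is used
only in \S\ref{end}.

\subsection*{The fields involved}

Let $\kappa\supset k$ be a henselian discretely valued field with residue field
$k$. Its absolute Galois group is $\widehat\Z(1)$. So $\kappa$ has cohomological
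dimension $1$, and for a finite Galois module $M$ killed by $n$ there are perfect
pairings of finite groups \cite[I.1.10]{ADT}
\begin{equation}\label{Zhat}
H^i(\kappa,M)\times H^{1-i}(\kappa,\Hom(M,\Z/n))\longrightarrow
H^1(\kappa,\Z/n)=\Z/n(-1).
\end{equation}

Let $\Omega\supset k$ be a complete discretely valued field with such a residue
field $\kappa$. Choose a uniformiser $\varpi$ of $\Omega$ and a lift $u$ of a
uniformiser of $\kappa$. By Puiseux's theorem, applied twice, the roots of
$\varpi$ and $u$ generate the algebraic closure of $\Omega$, and the Galois group
is $\widehat\Z(1)^2$. The residue map is an isomorphism
\[
\inv:H^2(\Omega,\mu_n)\xrightarrow{\ \sim\ }H^1(\kappa,\Z/n)=\Z/n(-1).
\]
We fix its sign so that, after twisting by $\mu_n$, it sends $(\varpi)\cup(u)$ to
$1$. Both $H^1(\kappa,\Q/\Z)$ and $\Br\Omega$ are thus identified with the
divisible group $\Q/\Z(-1)$. Restriction to a finite extension is multiplication
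by the degree, so in both cases \emph{corestriction is the identity}.

The scheme $X$ of Theorem~\ref{main} is regular of dimension $1$. A closed point
$v$ is a prime $\mathfrak p$ of height one. Since $R$ is excellent and henselian,
the normalisation of $R/\mathfrak p$ is finite over $R/\mathfrak p$ and is a
henselian discrete valuation ring with residue field $k$. So the residue field
$k(v)$ is a field $\kappa$ as above, and the completion $K_v$ of the function
field at $v$ is a field $\Omega$ as above. The same holds at the closed points of
$\mathbb{P}^1_E$, where $E=k((x))$.

Let $Z$ be $X$ or $\mathbb{P}^1_E$, and let $j:U\hookrightarrow Z$ be a nonempty
open subset. Put $R\Gamma_c(U,F)=R\Gamma(Z,j_!F)$. The cone of $j_!F\to Rj_*F$ is
supported on $Z\setminus U$, and the henselisation and the completion of the
function field at a point have the same Galois group. This gives the usual
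formula
\begin{equation}\label{compact}
R\Gamma_c(U,F)=\fib\Big(R\Gamma(U,F)\longrightarrow
\bigoplus_{v\in Z\setminus U}R\Gamma(K_v,F)\Big),
\end{equation}
natural in the bounded below complex $F$ of sheaves of $\Z/n$-modules. We denote
its boundary maps by $\partial_v:H^2(K_v,\mu_n)\to H^3_c(U,\mu_n)$.

\begin{definition}
The open set $U$ \emph{satisfies} (D) if for every $n\geq 1$ there is a
homomorphism $\tr_U:H^3_c(U,\mu_n)\to\Z/n(-1)$ such that:
\begin{itemize}
\item[(a)] $\tr_U\circ\,\partial_v=\inv$ for every $v\in Z\setminus U$;
\item[(b)] for every local system $F$ on $U$ killed by $n$ and every $r\in\Z$,
the cup product followed by $\tr_U$ is a perfect pairing of finite groups
$H^r(U,F')\times H^{3-r}_c(U,F)\to\Z/n(-1)$.
\end{itemize}
\end{definition}

Taking $F=\mu_n$ and $r=0$ shows that $\tr_U$ is then bijective.

\section{Comparison with the affine line}

\subsection{Preliminary: open subsets of the line over $k((x))$}

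The following lemma is well known; compare \cite{CTH}.

\begin{lemma}\label{line}
\begin{itemize}
\item[(i)] Every nonempty open subset $C\subset\mathbb{A}^1_E\subset
\mathbb{P}^1_E$ satisfies \textup{(D)}.
\item[(ii)] The spectrum of any nonzero localisation of $E[y]$ is a $K(\pi,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\overline C=C\times_E\overline E$. The Hochschild--Serre spectral
sequences, which are compatible with cup products, reduce to exact sequences
\begin{gather*}
0\to H^1(E,H^{r-1}(\overline C,F'))\to H^r(C,F')\to
H^0(E,H^r(\overline C,F'))\to0,\\
0\to H^1(E,H_c^{2-r}(\overline C,F))\to H_c^{3-r}(C,F)\to
H^0(E,H_c^{3-r}(\overline C,F))\to0.
\end{gather*}
In particular $H^3_c(C,\mu_n)=H^1(E,\Z/n)=\Z/n(-1)$, which defines $\tr_C$. The
two subgroups are orthogonal. By Poincar\'e duality and \eqref{Zhat}, the
subgroup in each row is finite and dual to the quotient in the other row. This
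gives (b).

Over $\overline E$, the boundary map at the points above $v$ is the sum map
$\bigoplus_{w|v}\Z/n\to H^2_c(\overline C,\mu_n)=\Z/n$. Apply $H^1(E,-)$ and
Shapiro's lemma. Up to a universal sign, which we absorb in $\tr_C$, the map
$\tr_C\circ\,\partial_v$ is the residue followed by corestriction from $k(v)$ to
$E$. This gives (a).

(ii) It suffices to show that, on any finite \'etale covering $S$ of this scheme,
a class in $H^r(S,F)$ with $r>0$ dies on a further finite \'etale covering. For
$r=1$, take the torsor that it defines. For $r\geq2$, take $S\times_EE'$ with
$E'/E$ finite and large enough. This works because $S\times_E\overline E$ is a
filtered limit of smooth affine curves.
\end{proof}

\subsection{The rings $\cO$ and $Q$}

Until the end of this section, $R=k[[x,y]]$ and $K$ is its fraction field. For
$f$ distinguished, consider the morphism
\[
U_f=\Spec R[1/xf]\longrightarrow C_f=\Spec E[y][1/f].
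\]
Every nonempty open subset of $X$ contains some $U_f$. In the limit over $f$ we
obtain $\Spec K\to\Spec\cO$, where $\cO$ is the principal ideal domain obtained
from $E[y]$ by inverting all distinguished polynomials.

Let $\Delta$ be the set of irreducible distinguished polynomials. By Weierstrass
preparation and division, $\Delta$ is the set of closed points of $\Spec R[1/x]$.
It is also a set of closed points of $\mathbb{A}^1_E$. Since
$E[y]/(g^m)=R[1/x]/(g^m)$ for $g\in\Delta$, \emph{the two schemes have the same
completed local rings at the points of $\Delta$}.

The remaining closed point of $X$ is $(x)$. We shall match it with
$\infty\in\mathbb{P}^1_E$. The completed function fields at these two points are
\[
\Omega_0=k((y))((x))\qquad\text{and}\qquad\Omega_\infty=k((x))((y^{-1})).
\]
Both contain the ring
\[
Q=k[y^{-1}][[x]]\,[x^{-1},y],
\]
which consists of the series in $\Omega_0$ whose exponents of $y$ are bounded
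above. This ring contains $E[y]$.

\begin{lemma}\label{intersection}
Inside $\Omega_0$ we have $K\cap Q=\cO$.
\end{lemma}

\begin{proof}
A distinguished $f$ is a unit of $Q$, because
$y^{-\deg f}f\in1+xk[y^{-1}][[x]]$. So $\cO\subset K\cap Q$. Conversely, write
$c\in K\cap Q$ as $a/(x^mf)$ with $a\in R$ and $f$ distinguished. Then
$a\in R\cap Q=k[[x]][y]$, so $c\in\cO$.
\end{proof}

\begin{lemma}\label{Q}
Base change from $Q$ to $\Omega_0$, or to $\Omega_\infty$, is an equivalence of
categories of finite \'etale algebras. Every finite \'etale $Q$-algebra is a free
$Q$-module.
\end{lemma}

\begin{proof}
Put $B_N=k[y^{-1/N}][[x^{1/N}]]$ and $Q_N=B_N[x^{-1},y]$. Then $Q_N$ is a
connected Galois covering of $Q$ with group $\mu_N^2$.

We claim that every finite \'etale $Q$-algebra $T$ is split by some $Q_N$. Take
$N$ divisible by all ramification indices of $T$ over the primes $(x)$ and
$(y^{-1})$ of $B_1$. By Abhyankar's lemma and purity, the normalisation of the
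regular ring $B_N$ in $T\otimes_QQ_N$ is \'etale over $B_N$. It splits modulo
$x^{1/N}$, since the affine line $\Spec k[y^{-1/N}]$ is simply connected in
characteristic $0$. By Hensel's lemma it splits over $B_N$. This proves the
claim.

Thus $\pi_1(\Spec Q)=\widehat\Z(1)^2$, acting on the roots of $x$ and $y$. The
Galois groups of $\Omega_0$ and $\Omega_\infty$ have the same description, which
gives the equivalences. Finally, a connected covering of $Q$ has the form $Q_N^H$
with $H\subset\mu_N^2$. The $H$-invariant monomials $x^{a/N}y^{b/N}$ with
$0\le a,b<N$ form a basis of it.
\end{proof}

\subsection{Comparison of coverings}

\begin{proposition}\label{galois}
The map $\pi_1(\Spec K)\to\pi_1(\Spec\cO)$ is an isomorphism.
\end{proposition}

\begin{proof}
\emph{Surjectivity.} Let $A$ be a finite \'etale $\cO$-algebra, and choose an
$\cO$-basis of $A$. By Lemma~\ref{Q}, an idempotent of
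$A\otimes K\subset A\otimes\Omega_0$ also lies in $A\otimes Q$. Its coordinates
therefore lie in $K\cap Q=\cO$. So connected coverings of $\cO$ remain connected
over $K$.

\emph{Injectivity.} It suffices to show that every finite \'etale $K$-algebra $L$
comes from $\cO$. By Lemma~\ref{Q} we can write
$L\otimes_K\Omega_0=T\otimes_Q\Omega_0$, with $T$ finite \'etale and free over
$Q$. Choose bases $\mathbf l$ of $L$ and $\mathbf t$ of $T$, written as rows, so
that $\mathbf l=\mathbf tM$ with $M\in\GL_d(\Omega_0)$. Since $K$ is
$x$-adically dense in $\Omega_0$, we may change $\mathbf l$ so that
\[
M=1+\sum_{i\geq1}M_ix^i,\qquad M_i\in\Mat_d\big(k((y))\big).
\]
As $k((y))=k[y^{-1}]+k[[y]]$, we can choose successively
$M_i^-\in\Mat_d(k[y^{-1}])$ and $M_i^+\in\Mat_d(k[[y]])$ with
\[
M_i^-+M_i^+=M_i-\sum_{0<a<i}M_a^-M_{i-a}^+.
\]
Put $M^\pm=1+\sum_{i\ge1}M_i^\pm x^i$. Then $M=M^-M^+$, with $M^-\in\GL_d(Q)$ and
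$M^+\in\GL_d(R)$. Hence
\[
\mathbf l\,(M^+)^{-1}=\mathbf t\,M^-
\]
is both a $K$-basis of $L$ and a $Q$-basis of $T$. Its structure constants, the
coordinates of $1$, its discriminant and the inverse of its discriminant all lie
in $K\cap Q=\cO$. Its $\cO$-span is therefore a finite \'etale $\cO$-algebra $A$
with $A\otimes K=L$.
\end{proof}

\subsection{Comparison of the pairings}

\begin{proposition}\label{key}
For every distinguished $f$, the open set $U_f\subset X$ satisfies \textup{(D)}.
\end{proposition}

\begin{proof}
Write $U=U_f$ and $C=C_f$. Let $\Delta_f$ be the set of $g\in\Delta$ not dividing
$f$. It is the complement of $\Spec K$ in $U$, and also the complement of
$\Spec\cO$ in $C$. We transport (D) from $C$ to $U$ in four steps.

\medskip\noindent\textbf{A.} \emph{Fundamental groups.} The finite \'etale
coverings of $U$ (resp.\ $C$) are those of $\Spec K$ (resp.\ $\Spec\cO$) that are
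unramified at the points of $\Delta_f$. This condition is tested on the completed
local rings, which are the same for $U$ and $C$. By Proposition~\ref{galois},
$\pi_1(U)\to\pi_1(C)$ is an isomorphism. Call this group $\pi$.

\medskip\noindent\textbf{B.} \emph{Cohomology.} Let $F$ be a finite $\pi$-module.
Take the localisation sequences for $C_{fh}\subset C$ and $U_{fh}\subset U$, and
pass to the limit over distinguished $h$. We obtain a commutative diagram with
exact rows
\[
\begin{array}{ccccccc}
\cdots\to&\bigoplus_{v\in\Delta_f}H^r_v(C,F)&\to&H^r(C,F)&\to&H^r(\cO,F)&\to\cdots\\[2pt]
&\downarrow&&\downarrow&&\downarrow\\[2pt]
\cdots\to&\bigoplus_{v\in\Delta_f}H^r_v(U,F)&\to&H^r(U,F)&\to&H^r(K,F)&\to\cdots
\end{array}
\]
By excision, the local term at $v$ in either row is the cohomology of
$\fib(R\Gamma(k(v),F)\to R\Gamma(K_v,F))$. So the left arrow is bijective. The
right arrow is bijective by Lemma~\ref{line}(ii) and Proposition~\ref{galois}.
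Hence so is the middle one. Since $C$ is a $K(\pi,1)$, so is $U$.

\medskip\noindent\textbf{C.} \emph{Boundaries.} Each point $v$ of $X\setminus U$
or of $\mathbb{P}^1_E\setminus C$ gives a homomorphism $G_v\to\pi$, defined up to
conjugation, where $G_v$ is the absolute Galois group of $K_v$. We claim that the
two families of homomorphisms coincide, together with the maps $\inv$ on
$H^2(G_v,\mu_n)$.

At the irreducible factors of $f$, the fields $K_v$ are the same on both sides.
There remain $(x)\in X$ and $\infty\in\mathbb{P}^1_E$. Both
$\Spec\Omega_0\to U\to C$ and $\Spec\Omega_\infty\to C$ factor through the
morphism $\Spec Q\to C$. By Lemma~\ref{Q}, both homomorphisms are identified with
$\pi_1(\Spec Q)\to\pi$. The invariants agree, because the class
\[
(x)\cup(y)=(y^{-1})\cup(x)\in H^2(\pi_1(\Spec Q),\mu_n^{\otimes2})
\]
has invariant $1$ in both $\Omega_0$ and $\Omega_\infty$.

\medskip\noindent\textbf{D.} \emph{Pairings.} By B, C and \eqref{compact},
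pullback from group cohomology gives isomorphisms
\[
R\Gamma_c(U,F)\xleftarrow{\ \sim\ }
\fib\Big(R\Gamma(\pi,F)\to\bigoplus_vR\Gamma(G_v,F)\Big)
\xrightarrow{\ \sim\ }R\Gamma_c(C,F).
\]
They respect the maps $\partial_v$, and they are natural for $F$ in the bounded
below derived category of discrete $\Z/n[\pi]$-modules. It follows that they
respect the pairings. Indeed, let $F$ be finite and killed by $n$. Since $\mu_n$
is an injective $\Z/n$-module, a class in $H^r(U,F')=H^r(\pi,F')=H^r(C,F')$ is a
morphism $F\to\mu_n[r]$ in this derived category, and the product with this class
is the induced map $H_c^{3-r}(-,F)\to H^3_c(-,\mu_n)$. Thus $U$ inherits (D) from
$C$, which satisfies it by Lemma~\ref{line}(i).
\end{proof}

\section{Artin--Verdier duality}

We return to an arbitrary ring $R$ as in Theorem~\ref{main}, with fraction field
$K$.

\subsection{Enlarging the open set}\label{enlarge}

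\begin{lemma}\label{devissage}
Suppose that every nonempty open subset of $X$ contains one that satisfies
\textup{(D)}. Then Theorem~\ref{main} holds for $R$, and every nonempty open
subset of $X$ satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
Let $g$ and $i_v$ be the inclusions of the generic point and of a closed point
$v$. The residue fields of $X$ are perfect, so $R^sg_*\Gm=0$ for $s>0$
\cite[III.2.22]{EC}. The divisor sequence
$0\to\Gm\to g_*\Gm\to\bigoplus_v i_{v*}\Z\to0$ then shows that
$Ri_v^!\Gm=\Z[-1]$ and that $H^r(X,\Gm)$ is torsion for $r\geq2$. By the Kummer
sequence, $H^3(X,\Gm)=\varinjlim_nH^3(X,\mu_n)$.

\medskip\noindent\textbf{A.} \emph{The trace.} Let $A$ be $\mu_n$ or $\Gm$. The
field $k(v)$ has cohomological dimension $1$, and the stalks of $A$ are finite or
divisible. So $H^r(k(v),i_v^*A)=0$ for $r\geq2$. Consequently
\[
H^3_c(U,A)=H^3(X,A)\qquad\text{and}\qquad H^2(K_v,A)=H^3_v(X,A)
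\]
for every nonempty open $U$ and every $v$. The map $\partial_v$ becomes the
natural map $H^3_v(X,\mu_n)\to H^3(X,\mu_n)$, which does not depend on $U$.

Any two closed points lie outside some open set satisfying (D). Hence each
$\partial_v$ is bijective, and
\[
\tr=\inv\circ\,\partial_v^{-1}:H^3(X,\mu_n)\xrightarrow{\ \sim\ }\Z/n(-1)
\]
does not depend on $v$. This is the canonical isomorphism of the theorem, and it
satisfies (a) for every $U$. In the limit over $n$ we obtain
$H^3_v(X,\Gm)\cong H^3(X,\Gm)\cong\Q/\Z(-1)$, with $n$-torsion subgroup
$H^3(X,\mu_n)$.

\medskip\noindent\textbf{B.} \emph{The pairing.} We show that
\begin{equation}\label{yoneda}
\Ext^r_X(\mathcal F,\Gm)\times H^{3-r}(X,\mathcal F)\longrightarrow H^3(X,\Gm)
\end{equation}
is a perfect pairing of finite groups for all $r$ and all constructible sheaves
$\mathcal F$ on $X$.

Suppose first that $\mathcal F=i_{v*}M$. By adjunction and step A,
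\eqref{yoneda} is the pairing
\[
\Ext^{r-1}_{k(v)}(M,\Z)\times H^{3-r}(k(v),M)\longrightarrow H^2(k(v),\Z).
\]
The sequence $0\to\Z\to\Q\to\Q/\Z\to0$ identifies the first group with
$H^{r-2}(k(v),\Hom(M,\Q/\Z))$, and the pairing with \eqref{Zhat}.

Suppose next that $\mathcal F=j_!F$, where $F$ is a local system killed by $n$ on
an open set $V$. The stalks of $\Gm$ are divisible, so
$\underline{\Ext}^s(F,\Gm)=0$ for $s>0$. Hence
\[
\Ext^r_X(j_!F,\Gm)=\Ext^r_V(F,\Gm)=H^r(V,F'),
\]
and \eqref{yoneda} is the cup product in (b). It is thus a perfect pairing of
finite groups when $V$ satisfies (D).

For general $\mathcal F$, choose $j:V\hookrightarrow X$ satisfying (D) on which
$\mathcal F$ is locally constant, and apply the five lemma to
\[
0\to j_!j^*\mathcal F\to\mathcal F\to
\bigoplus_{v\notin V}i_{v*}i_v^*\mathcal F\to0.
\]

Finally, for an arbitrary $U$ and a constructible $F$ on $U$, take $\mathcal F$
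to be the extension of $F$ by zero. This gives Theorem~\ref{main}(ii). When $F$
is a local system, the identification above gives (b) and
Theorem~\ref{main}(i).
\end{proof}

\subsection{The case of a complete ring}

\begin{proposition}\label{complete}
If $R$ is complete, then Theorem~\ref{main} holds for $R$, and every nonempty
open subset of $X$ satisfies \textup{(D)}.
\end{proposition}

\begin{proof}
A system of parameters $x,y$ makes $R$ a finite extension of $k[[x,y]]$. The
induced morphism $p$ of punctured spectra is finite and, in characteristic $0$,
generically \'etale. So every nonempty open subset of $X$ contains an open set
$V=p^{-1}(U_f)$ that is \'etale over $U_f$. By Lemma~\ref{devissage}, it suffices
to show that such a $V$ satisfies (D).

Let $F$ be a local system on $V$ killed by $n$. Then $p_*F$ is a local system on
$U_f$, and the norm $N:p_*\mu_n\to\mu_n$ identifies $p_*(F')$ with $(p_*F)'$.
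Since $p_*$ is exact and commutes with extension by zero,
\[
H^r(V,F')=H^r(U_f,(p_*F)')\qquad\text{and}\qquad H^r_c(V,F)=H^r_c(U_f,p_*F).
\]
Put $\tr_V=\tr_{U_f}\circ N$. The pairing for $F$ is then the pairing for $p_*F$,
so (b) follows from Proposition~\ref{key}. For $w\notin V$, the naturality of
\eqref{compact} gives $N\circ\partial_w=\partial_{p(w)}\circ\mathrm{Cores}$.
Corestriction preserves $\inv$, so (a) holds too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Since $R$ is excellent and normal, $\widehat R$ is a normal local domain of
dimension $2$. Let $\widehat X$ be its punctured spectrum. Let $U\subset X$ be a
nonempty open subset, with inverse image $\widehat U\subset\widehat X$.

Let $v\in X\setminus U$ correspond to the prime $\mathfrak p$, and let $D$ be the
normalisation of $R/\mathfrak p$. Recall that $D$ is a discrete valuation ring,
finite over $R/\mathfrak p$. So $\widehat R/\mathfrak p\widehat R$ is a subring
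of finite colength in the discrete valuation ring $\widehat D$, and
$\mathfrak p\widehat R$ is prime. Thus exactly one point $\hat v$ of $\widehat X$
lies over $v$. Its ramification index is $1$, and $k(\hat v)$ is the completion
of $k(v)$. The same elements $\varpi,u$ therefore serve for the completed fields
at $v$ and at $\hat v$. So these two fields have the same absolute Galois group
and the same map $\inv$.

Let $F$ be a local system on $U$. The Fujiwara--Gabber theorem, applied to the
extension of $F$ by zero, shows that $H^r_c(U,F)\to H^r_c(\widehat U,F)$ is
bijective for all $r$. By \eqref{compact} and the previous paragraph, so is
$H^r(U,F)\to H^r(\widehat U,F)$. These pullback maps respect cup products and the
maps $\partial_v$. Now $\widehat U$ satisfies (D) by
Proposition~\ref{complete}, so $U$ satisfies (D). Lemma~\ref{devissage} completes
the proof. \qed

\begin{remark}
By the divisor sequence and step A of Lemma~\ref{devissage}, the sequence
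\[
\Br K\longrightarrow\bigoplus_{v}\Br K_v
\xrightarrow{\ \sum\inv\ }\Q/\Z(-1)\longrightarrow0
\]
is exact, where $v$ runs over the closed points of $X$. This is the sequence used
in \cite{Izq16} to define the Brauer--Manin pairing. It too is thus obtained
without resolution.
\end{remark}

\begin{remark}
The hypothesis that $k$ has characteristic $0$, which is that of the theorem in
\cite{Izq16}, is essential to Lemma~\ref{Q}. The argument does not give the
prime-to-$p$ variant in characteristic $p$ noted in a remark of that paper.
\end{remark}

\end{document}
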